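# Transport distance sets the frequency of synchronized oscillations in a mirror-symmetric disordered chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mirror-symmetric random-field XXZ chain synchronizes in the strong-disorder limit, for every nonzero interaction and with no assumption about many-body localization. For almost every product state, the spins outside a logarithmically small core stay locked together for all times. The time they need to reach their mirror image is governed by the number $D$ of particle hops separating the two configurations. For balanced states with an inactive core, the synchronized frequency scales with the disorder strength as $W^{-\nu}$, where $\nu=D+O(L)$. The exponent is of order $L^{3/2}$ for typical such states, in place of the previously estimated $L^2$, and its distribution is given by the area of a Brownian bridge. For a Néel block we obtain the leading frequency in closed form, with $\nu=L-2$.

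---

Interactions can force oscillators with different natural frequencies to move together. The familiar examples are dissipative [1], but many-body localization (MBL) offers a route to the same behavior in a closed quantum system. In a chain with mirror-symmetric disorder, a single particle tunnels back and forth between mirror sites [2]. With interactions, highly excited eigenstates instead pair into cat states of a configuration and its reflection [3].

Li, Tu, and Das Sarma [4] showed that this pairing appears dynamically as synchronization. Assuming local integrals of motion, they derived an effective Ising model and estimated the common frequency of $A$ synchronized particles as

$$\omega_{\rm sync}\approx\omega_1\omega_2\cdots\omega_A/\Delta^{A-1}.\tag{1}$$

Here $\omega_j$ are the single-particle frequencies and $\Delta\ll1$ is the interaction. They concluded that $-\ln\omega_{\rm sync}$ grows as $L^2$ at fixed interaction, and left the scaling at $\Delta\sim1$ open. Mirror resonances were later controlled rigorously in a purpose-built mixed-field Ising chain [5]. A recent proof of MBL for XXZ chains [6] assumes limited level attraction and independent field and bond disorder, so it does not cover the mirror-symmetric model.

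In this Letter, we work directly with the Hamiltonian of Ref. [4] and determine the frequency as the disorder becomes strong, at any fixed $L$ and $\Delta\ne0$. Equation (1) describes a process in which every particle travels all the way to its mirror site. We find that a much faster process is usually available: particles move to nearby vacancies, and the interaction carries the energy mismatch across the chain. The main difficulty is to show that this amplitude does not cancel, as it does for free fermions. Complete proofs are in the Supplemental Material (SM).

***Setup.*** – In fermion language, the chain of $L=2N$ sites has the Hamiltonian $H=T+\Delta I+WV$, with

$$T=\tfrac12\sum_{i=1}^{L-1}(c_i^\dagger c_{i+1}+{\rm h.c.}),\quad I=\sum_{i=1}^{L-1}(n_i-\tfrac12)(n_{i+1}-\tfrac12),\quad V=\sum_{i=1}^Nv_i(n_i+n_{\bar i}).\tag{2}$$

Here $\bar i=L+1-i$, the fields are $h_i=Wv_i$, and the $v_i$ are independent and uniform on $[-1,1]$. We fix $\Delta\neq0$ and a sample $v$, and let $W\to\infty$. We use only that the $v_i$ are algebraically independent over $\mathbb Q(\Delta)$, which holds with probability one. Constants in $W$-asymptotics may depend on $L$, $\Delta$, and $v$.

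The initial state is a configuration $x\in\{0,1\}^L$ with mirror image $\bar x$. We call the pair $(i,\bar i)$ rung $i$ and set $\eta_i=x_i-x_{\bar i}$. As in Ref. [4], a rung is *active* if $\eta_i\ne0$. The smallest number of hops taking $x$ to $\bar x$ is

$$D=|S_N|+2\sum_{b<N}|S_b|,\qquad S_b=\sum_{i\le b}\eta_i.\tag{3}$$

The state is *balanced* if $S_N=0$, that is, if the two halves contain equally many particles.

The $R$ rungs nearest the center form the *core*, and the others are *outer*. An *anchor* is an active rung $u$ such that $u+1,u+2,u+3$ are inactive rungs. Let $R=2g$. We call $x$ *regular* if it has an active outer rung and one of the following holds.

1. $g=2\ell+5$, and every active outer rung has an anchor at most $\ell$ rungs further in, unless it is the innermost active rung of the chain.
2. $g=1$, the core is inactive, and the active rungs form one block with alternating $\eta_i$.

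We show below that almost all states are regular with $R=O(\ln L)$.

***Two dimers.*** – The fast process is visible on four sites. The transition $1010\to0101$ takes two hops, in either order. Let $X_1$ and $X_2$ be the energy costs of the two hops taken separately. On resonance $X_1+X_2=\Delta$, so the amplitude is

$$-\frac14\left(\frac1{X_1}+\frac1{X_2}\right)=-\frac{\Delta}{4X_1X_2}.\tag{4}$$

It vanishes for free fermions. With interactions, energy passes from one dimer to the next at a cost $\Delta/W^2$. Repeating this step transmits energy over a long distance, although each particle moves by only one site. The counting of one scattering event per additional particle is known [7], as are cancellations between orderings in the forward approximation [8].

***Theoretical picture.*** – Our first result establishes synchronization and bounds its rate from above. Let

$$\nu_-=2R+2\sum_{b<N-R}|S_b|\ \ge\ D-(2R+1)(|S_N|+R).\tag{5}$$

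**Theorem 1.** *Let $x$ be regular. At any time $t$, a measurement of the outer spins in $e^{-iHt}|x\rangle$ returns the pattern of $x$ or that of $\bar x$, with probability $1-O(W^{-2})$ uniformly in $t$. The component carrying the pattern of $\bar x$ has norm $O(W^{-1}+|t|W^{-\nu_-})$.*

*If the core is inactive, then on every active site, uniformly in $t$,*

$$\langle\sigma_i^z(t)\rangle=\langle\sigma^z_i(0)\rangle\cos(\omega_{\rm sync}t)+O(1/W).\tag{6}$$

*Either $\omega_{\rm sync}=0$ for all large $W$, or $\omega_{\rm sync}=cW^{-\nu}[1+O(1/W)]$ with $c>0$ and an integer $\nu\ge\nu_-$.*

The first statement says that all relative orientations of the outer active spins are conserved forever. It holds even when the core is not synchronized. Our main result shows that the bound on the rate is essentially attained.

**Theorem 2.** *Let $x$ be regular and balanced, with an inactive core. Then $\omega_{\rm sync}\neq0$ for large $W$, and*

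$$D-R(2R+1)\le\nu\le D+3L.\tag{7}$$

Counting orders cannot give the upper bound on $\nu$, because the contributing paths have both signs and contain small denominators. Instead, we vary the central field until $x$ resonates with a mirror-symmetric configuration $m$. This configuration couples to the even cat state but not to the odd one. The splitting therefore has a pole, whose residue is the square of one transition amplitude. We prove by induction that this amplitude is nonzero at the first allowed order. The coefficients of the splitting are rational in the fields, so a coefficient with a pole is nonzero for almost every sample.

***Scaling with system size.*** – For a Néel block, the leading term can be computed exactly.

**Theorem 3.** *Let $\eta_i=(-1)^{i-1}$ for $i\le A$, with $A$ odd, and let the remaining $N-A\ge2$ rungs be empty. Put $X_j=\sum_{i\le j}\eta_ih_i$. Then*

$$\omega_{\rm sync}=2^{A+1-L}\,|\Delta|^{A-1}\prod_{j=1}^{(A-1)/2}\frac1{X_{2j}^4}\prod_{l=A+1}^N\frac1{(h_l-X_A)^2}\;[1+O(1/W)].\tag{8}$$

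*In particular, $\nu=L-2$.*

The whole block thus has the same exponent as its outermost particle alone. Since $\omega_j\sim W^{-(L-2j)}$, Eq. (1) would give $\nu=A(L-A-1)$. For $A\ge3$, that estimate fails at strong disorder for every fixed $\Delta\neq0$, however small. The dependence on the interaction is also reversed, from $\Delta^{1-A}$ to $\Delta^{A-1}$.

For random states, $S_b$ is a random walk and $D$ is twice its absolute area.

**Corollary.** *Take $\ell=\lceil128\ln N\rceil$. In both ensembles below, $x$ is regular with probability tending to one as $L\to\infty$.*

*(a) If $x$ is uniform on $\{0,1\}^L$, then $\nu_-/L^{3/2}$ converges in distribution to $\frac12\int_0^1|B(s)|\,ds$, where $B$ is standard Brownian motion.*

*(b) If $x$ is uniform among balanced states with an inactive core, then*

$$\frac{\nu}{L^{3/2}}\ \xrightarrow{\ d\ }\ \frac12\int_0^1|B^{\rm br}(s)|\,ds,\tag{9}$$

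*where $B^{\rm br}$ is the standard Brownian bridge. The limit has mean $\sqrt{2\pi}/16$.*

*Proof.* Without conditioning, the $\eta_i$ are independent with variance $1/2$. A given rung starts the four-rung anchor pattern with probability $1/16$. Regularity therefore fails with probability at most $N(15/16)^{\lfloor\ell/4\rfloor}=O(1/N)$. The same bound holds when the core is inactive, since the innermost active rung is then an anchor. Conditioning on balance multiplies it by only $O(\sqrt N)$.

The process $S_{\lfloor Ns\rfloor}/\sqrt{N/2}$ converges to $B$ by Donsker's theorem, and to $B^{\rm br}$ when conditioned to end at zero [9]. The prefactor is $2N\sqrt{N/2}=L^{3/2}/2$, and the corrections in Eqs. (5) and (7) are $o(L^{3/2})$ in probability. The mean follows from $\mathbb E|B^{\rm br}(s)|=\sqrt{2s(1-s)/\pi}$. ∎

Every growth exponent between one and two also occurs. Make every fourth outer rung active, so that $\ell=4$, and arrange the signs in an even number of alternating runs of length $\lfloor L^{a-1}/100\rfloor+1$. Theorem 2 then gives $\nu=\Theta(L^a)$ for any $a\in[1,2]$.

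***Discussion and Conclusion.*** – At strong disorder, the synchronized frequency is controlled by the transport distance between a state and its mirror image. This determines the scaling at $\Delta\sim1$, including the Heisenberg point, for the states covered by Theorems 2 and 3. Quadratic scaling requires a macroscopic charge imbalance to be moved over a macroscopic distance, and is atypical. The growth of Eq. (8) with $|\Delta|$ also suggests an origin for the nonmonotonic frequency seen numerically in Ref. [4].

The results have two limitations. First, $W\to\infty$ is taken before $L\to\infty$, at fixed $\Delta$. We make no claim about the thermodynamic limit at fixed disorder, or about the regime where $\Delta$ vanishes as a power of $1/W$, in which Eq. (1) can apply. Second, Theorem 1 covers almost all states, but the matching bound requires balance and an inactive core. These conditions hold for a fraction $L^{-O(1)}$ of all product states. We expect the same leading exponent without them, but have not proved it.

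---

# Supplemental Material

## SM1. Effective Hamiltonian

Write $H/W=V+JT+UI$, with $J=\epsilon=1/W$ and $U=\epsilon\Delta$. We sometimes treat $J$ and $U$ as independent. For configurations $y,z$ with equal particle number, define the flux and the hop distance by

$$F_b=\sum_{i\le b}(y_i-z_i),\qquad d(y,z)=\sum_b|F_b|.$$

Let $M(y,z)$ be half their Hamming distance. Both $d$ and $M$ are metrics, and $D=d(x,\bar x)$. A *sector* is the set of configurations with given rung occupations $n_i+n_{\bar i}$. The sectors span the eigenspaces of $V$.

We use a Schrieffer–Wolff transformation [10]. An *elementary operator* is one directed hop or one bond of $I$. A nested commutator $O$ of elementary operators changes the rung occupations by a definite vector $\mathbf q$, so $[V,O]=(\mathbf q\cdot v)O$. Call $O$ resonant if $\mathbf q=0$.

The map $[V,\cdot\,]$ is invertible on nonresonant operators. The implicit function theorem therefore gives a unique small, nonresonant, anti-Hermitian $G(J,U)$, analytic near zero, such that

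$$e^G(H/W)e^{-G}=V+Z\tag{S1}$$

with $Z$ resonant. Both $G$ and $Z$ commute with the reflection. At $J=0$ we have $G=0$ and $Z=UI$.

Solving Eq. (S1) recursively expresses the order-$p$ parts of $G$ and $Z$ as sums of *terms*. Each term is a nested commutator of $p$ elementary operators, with a coefficient rational in the fields on the sites involved. The denominators are products of nonresonant values $\mathbf q\cdot v$.

**Lemma 1.**

*(a) The bonds occurring in a nonzero term form an interval.*

*(b) A term connecting $y$ to $z$ contains at least $|F_b|$ hops on each bond $b$, and at least $M(y,z)-1$ interaction operators.*

*(c) The terms of $Z$ that avoid the central bond are diagonal. Together with $V$ they sum to $E(\alpha)+E(\beta)$. Here $\alpha_i=y_i$, $\beta_i=y_{\bar i}$, and $E(\alpha)$ is the eigenvalue of the isolated half chain that continues $\alpha$.*

*(d) A term of $Z$ that flips $\eta_i$ contains every bond between $i$ and $\bar i$.*

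*Proof.* Operators on disjoint sets of bonds with no common site commute, which gives (a). The hop count in (b) is charge conservation. The commutator of a $k$-body and an $l$-body fermion operator is at most $(k+l-1)$-body. A term with $p$ interaction operators therefore moves at most $p+1$ particles, which completes (b). A term confined to one half is resonant only if it changes no occupation, and such terms reproduce the construction for the half chain. This gives (c). Finally, (d) follows from (a). ∎

The construction also works if we declare $\mathbf q\in\{0,\pm\mathbf w\}$ resonant for one vector $\mathbf w$. Parts (a) and (b) are unchanged. If no other integer multiple or fraction of $\mathbf w$ is a possible $\mathbf q$, the coefficients are then regular at generic points of the hyperplane $\mathbf w\cdot v=0$.

## SM2. Proof of Theorem 1

Restrict $Z$ to the sector of $x$ and write $Z=Z_0+Z_1$, where $Z_1$ collects the matrix elements that change the outer pattern. By Lemma 1(d), $Z_1=O(\epsilon^{2R+1})$. The operator $Z_0$ has one block for each outer pattern.

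**Lemma 2.** *Let $x$ be regular. The spectrum of the two blocks containing $x$ and $\bar x$ lies at distance at least $c\,\epsilon^g$ from that of all other blocks, for some $c>0$.*

*Proof.* In case 2, the first-order part of $Z$ is $\frac U2\sum_i\eta_i\eta_{i+1}$ plus a constant. It is extremal only at $x$ and $\bar x$, which proves the claim. Case 1 takes three steps.

*Step 1: a pole that detects the pattern.* In the half chain, take two sites $i,j$ at distance $k\ge2$, and consider $E(\alpha)$ near $v_i=v_j$. If $\alpha_i=\alpha_j$, its coefficients are regular there.

Otherwise, let $\alpha'$ be $\alpha$ with the two occupations exchanged, and declare this exchange resonant. We obtain a $2\times2$ block with regular coefficients. Its diagonal entries differ by

$$\pm(v_j-v_i)+\epsilon\Delta[I(\alpha')-I(\alpha)]+O(\epsilon^2).$$

Its off-diagonal entry is $\epsilon^k\tau+O(\epsilon^{k+1})$. The leading part contains only hops, so it is a one-body amplitude. Hence, at $v_i=v_j$,

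$$\tau=\pm2^{-k}\prod_{l\text{ between }i,j}(v_i-v_l)^{-1},$$

whatever the other occupations are. Diagonalizing the block shows that the $\epsilon^{2k+1}$ coefficient of $E(\alpha)$ has the double pole

$$\tau^2\Delta\,\frac{I(\alpha')-I(\alpha)}{(v_i-v_j)^2}.\tag{S2}$$

In both cases $I(\alpha')-I(\alpha)=(\alpha_i-\alpha_j)(s_{j-1}+s_{j+1}-s_{i-1}-s_{i+1})$, where $s_l=\alpha_l-\frac12$ inside the half chain and $s_l=0$ outside. Adding the two halves, this factor becomes

$$\tfrac12(\eta_i-\eta_j)(\zeta_j-\zeta_i)+\text{const},\qquad\zeta_l=\eta_{l-1}+\eta_{l+1},\tag{S3}$$

where the constant depends only on the sector.

*Step 2: comparing patterns.* Let $i$ be an active outer rung and $u$ the nearest anchor further in. The values of Eq. (S3) at $j=u+1$ and $j=u+2$ differ by $\frac12\eta_i\eta_u$, up to a sector constant.

Following successive anchors inward from any active outer rung always ends at the same rung. This is the outermost anchor in the core if there is one, and the innermost active rung otherwise. The products $\eta_i\eta_u$ therefore determine the outer pattern up to a global sign.

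Now take two configurations in the sector whose outer patterns are neither equal nor opposite. They disagree on some $\eta_i\eta_u$. By Eq. (S2), the difference of their energies $E(\alpha)+E(\beta)$ has a coefficient of order at most $2(\ell+2)+1=g$ that depends on the outer field $v_i$.

*Step 3: including the core.* Truncate $Z_0$ at order $g$, which changes its eigenvalues by $O(\epsilon^{g+1})$. The remaining terms that contain the central bond involve only the last $g$ rungs. Any remaining term that touches those rungs lies inside the core.

Each eigenvalue of the truncation thus has the form $E(\alpha)+E(\beta)+\mu(\epsilon)+O(\epsilon^{g+1})$, for some configuration in its block. Here $\mu$ is an eigenvalue of a Hermitian matrix that is polynomial in $\epsilon$ and involves only core fields. It is analytic [11], with Taylor coefficients algebraic over $\mathbb Q(\Delta,v_{N-R+1},\dots,v_N)$. By algebraic independence, these cannot cancel the coefficient found in Step 2. ∎

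Let $\Pi$ project onto the two blocks containing $x$ and $\bar x$. Since $2R+1>g$, a second convergent Schrieffer–Wolff rotation, equal to $1+O(\epsilon)$, decouples $\Pi$ from the rest of the sector. The evolved state therefore stays within $O(\epsilon)$ of the range of $\Pi$ for all times. This is the first assertion.

At order $s$, the coupling between the two blocks is a sum of products of $s$ matrix elements of $Z_1$, divided by $s-1$ denominators of size at least $c\,\epsilon^g$. By Lemma 1, each matrix element uses all $2R+1$ bonds that touch the core. It also uses the hops required on the other bonds. By the triangle inequality, the latter total at least $D_{\rm out}=2\sum_{b<N-R}|S_b|$. The product is thus of order at least

$$D_{\rm out}+s(2R+1)-(s-1)g\ \ge\ D_{\rm out}+2R+1=\nu_-+1.$$

Multiplying by $W$ bounds the coupling by $O(W^{-\nu_-})$, and Duhamel's formula gives the second assertion.

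If the core is inactive, $\Pi$ has rank two. Reflection symmetry then forces the eigenvectors to be $(|x\rangle\pm|\bar x\rangle)/\sqrt2+O(\epsilon)$. This gives Eq. (6) with $\omega_{\rm sync}=W|E_+-E_-|$, where $E_\pm$ are the corresponding eigenvalues of $H/W$. They are analytic in $\epsilon$ [11], which gives the stated form of $\omega_{\rm sync}$. ∎

## SM3. Shortest paths do not cancel

In this section the chain has independent fields on all sites, and $\mathcal E=V+UI$. A *geodesic* from $y$ to $z$ is a sequence of $d(y,z)$ hops joining them. On the *shell* $\mathcal E(y)=\mathcal E(z)$, define

$$\Gamma(y,z)=\sum_{\rm geodesics}\ \prod_u\frac1{\mathcal E(u)-\mathcal E(y)},\tag{S4}$$

where $u$ runs over the intermediate configurations. This is a rational function on the shell. We write $\operatorname{ord}\Gamma$ for its order of vanishing at $U=0$, with the remaining variables generic.

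**Lemma 3.** *Suppose $F_b=0$ and $|F_{b-1}|=|F_{b+1}|=1$. Let $X_L$ and $X_R$ be the energy changes from rearranging only the part to the left, or only the part to the right, of bond $b$. Then $X_L+X_R=\pm U$, and*

$$\Gamma=\Gamma_L\Gamma_R\left(\frac1{X_L}+\frac1{X_R}\right)=\pm\frac{U\,\Gamma_L\Gamma_R}{X_LX_R}.\tag{S5}$$

*Here $\Gamma_L$ and $\Gamma_R$ are the amplitudes of the two parts, with $v_b$ and $v_{b+1}$ respectively readjusted to put them on shell.*

*Proof.* Geodesics are interleavings of a left and a right geodesic, and sites $b$ and $b+1$ each change exactly once. Let $\theta_L,\theta_R\in\{0,1\}$ record whether they have changed. The energy relative to $y$ is

$$e=e_L+e_R+\left(X_L\theta_L+X_R\theta_R\mp U\theta_L\theta_R\right),$$

where $e_L$ and $e_R$ are the energies of the readjusted parts. The shell condition is $X_L+X_R=\pm U$. The bracket is $X_L$ or $X_R$ when just the corresponding site has changed, and zero otherwise.

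Regard $X_L$, $X_R$, and the intermediate values of $e_L$ and $e_R$ as independent positive variables. Write each denominator as $\int_0^\infty e^{-e\tau}d\tau$. Then $\Gamma$ is the integral of $\exp(-\int e\,d\tau)$ over all admissible hop times, modulo a common translation.

Fix the times at which sites $b$ and $b+1$ change. The remaining integrals give $\Gamma_L\Gamma_R$, and the integral over the relative time gives $1/X_L+1/X_R$. The result is an identity of rational functions, so it holds without positivity. ∎

Call a pair $y\ne z$ *linked* if all $F_b\ge0$, and every zero-flux bond between the first and last changed sites has both of its endpoints changed.

**Lemma 4.** *If $(y,z)$ is linked, then $\operatorname{ord}\Gamma(y,z)\le M(y,z)-1$.*

*Proof.* Number the first changed site $1$ and the last $\lambda$. We use induction on $\lambda$, allowing arbitrary occupations on unchanged sites. For $\lambda=2$, $\Gamma=1$.

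If an interior bond has zero flux, Lemma 3 splits the pair into two shorter linked pairs. The orders add to at most $(M_L-1)+(M_R-1)+1=M-1$. We may therefore assume $\lambda\ge3$ and $F_b\ge1$ for $1\le b<\lambda$.

Choose a site $1<j<\lambda$ as follows.

- **Case A.** If some interior site is unchanged, let $j$ be the first one.
- **Case B.** Otherwise, let $j$ be the first site that gains a particle. Positivity of the flux gives $3\le j<\lambda$.

Let $\mathbf a$ be the change of occupations that moves one particle from $1$ to $j$, and let $\mathbf r=z-y-\mathbf a$ be the remainder. The move $\mathbf a$ is linked, shorter than $\lambda$, and has $M=1$.

The remainder leaves site $1$ unchanged and has flux $F_b-1$ for $b<j$. It is also linked. In Case A it changes all the sites $2,\dots,j$ and moves $M$ particles. In Case B its flux is positive from bond $2$ on, and it moves $M-1$ particles.

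Set $u=y+\mathbf a$ and $u'=y+\mathbf r$. In Case A exactly one of these is a valid configuration, and in Case B both are. Each valid one lies on a geodesic. No geodesic contains both, since sites $1$ and $\lambda$ each change only once.

Work near a generic point of the shell with $U=0$ and $v_1=v_j$. A denominator can vanish there only for a configuration of the form $y+\rho\,\mathbf a+\rho'\mathbf r$. Sites $1$ and $\lambda$ force $\rho,\rho'\in\{0,1\}$. The only singular denominators are therefore

$$\xi=\mathcal E(u)-\mathcal E(y),\qquad\xi'=\mathcal E(u')-\mathcal E(y).$$

In Case A, suppose $u$ is the valid configuration; the other possibility is treated in the same way. Then $\xi\Gamma$ is regular, and

$$\xi\Gamma\big|_{\xi=0}=\Gamma(y,u)\,\Gamma(u,z).\tag{S6}$$

In Case B, a direct computation on the shell gives $\xi+\xi'=(r_2-r_{j-1}-r_{j+1})U$. Each of these three entries of $\mathbf r$ is $\pm1$, so the coefficient is odd and hence nonzero. Now $\xi\xi'\Gamma$ is regular, and

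$$\xi\xi'\Gamma\big|_{\xi=0}=(r_2-r_{j-1}-r_{j+1})\,U\,\Gamma(y,u)\,\Gamma(u,z).\tag{S7}$$

The two conditions $\mathcal E(y)=\mathcal E(u)=\mathcal E(z)$ can be solved for $v_1$ and $v_\lambda$. The amplitude of $\mathbf a$ does not involve $v_\lambda$, and that of $\mathbf r$ does not involve $v_1$. Each factor is therefore evaluated at a generic point of its own shell, and the induction hypothesis applies.

The right sides of Eqs. (S6) and (S7) thus have order at most $M-1$. Restricting a regular function to $\xi=0$ cannot lower its order in $U$, so the same bound holds for $\Gamma$. ∎

## SM4. Proof of Theorem 2

The lower bound on $\nu$ is Theorem 1 with $S_N=0$. For the upper bound we may assume that the central rung is empty, since exchanging particles and holes only sends $v$ to $-v$.

*Step 1: the symmetric configuration.* Let $\alpha$ and $\beta$ be the two halves of $x$, each read toward the center. Let $C_\alpha(b)$ and $C_\beta(b)$ count their particles on sites $1,\dots,b$. Define a half-chain configuration $\gamma$ by $\gamma_N=1$ and

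$$C_\gamma(b)=\max\{0,\ \min(C_\alpha(b),C_\beta(b))-1\},\qquad b<N.\tag{S8}$$

Because $x$ is balanced, $\alpha$, $\beta$, and $\gamma$ have equal particle numbers. Let $m$ be the symmetric configuration with both halves equal to $\gamma$.

The flux from $\alpha$ to $\gamma$ is zero before the first particle of $\alpha$. From there to bond $N-1$ it is positive, and on that last bond it equals one. The same holds for $\beta$. Both pairs are therefore linked, and the two fluxes on bond $b$ sum to at most $|S_b|+2$. Hence

$$d:=d(x,m)\le D/2+2(N-1),\qquad M:=M(x,m)\le N.\tag{S9}$$

Put $k=d+M-1$. Note that $k\ge 2R>g$.

Consider $\varphi(y)=\sum_{i\le N}i\,(y_i+y_{\bar i})$. It is constant on sectors and changes by at most one in a hop. All the flux from $x$ to $m$ points inward, so $\varphi(m)-\varphi(x)=d$. Every $y$ in the sector of $x$ therefore satisfies

$$d(y,m)\ge d,\qquad M(y,m)=M,\tag{S10}$$

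where the second relation uses the symmetry of $m$.

*Step 2: expansion near resonance.* Let $\mathbf w$ be the change of rung occupations from $x$ to $m$, and put $\delta=\mathbf w\cdot v=V(m)-V(x)$. We have $w_N=2$, and $w_i=\pm1$ on active rungs. Thus the only possible vectors $\mathbf q$ proportional to $\mathbf w$ are $0$ and $\pm\mathbf w$. Declare these resonant, and continue to write $G$ and $Z$ for the resulting operators.

Use $\delta$ in place of $v_N$ as a variable. Let $\mathcal O$ be the ring of rational functions of $\delta$, over $\mathbb Q(\Delta,v_1,\dots,v_{N-1})$, that have no pole at $\delta=0$. The coefficients of $G$ and $Z$ lie in $\mathcal O$. The sector of $x$ together with $m$ spans an invariant subspace of $V+Z$. By Lemma 1(b) and Eq. (S10),

$$Z_{my}=O(\epsilon^k)\ \text{ for all $y$ in the sector},\qquad Z_{mx}=f(\delta)\,\epsilon^k+O(\epsilon^{k+1}).\tag{S11}$$

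Moreover, $f(\delta)$ is $\Delta^{M-1}$ times the coefficient of $J^dU^{M-1}$ in $Z_{mx}$.

*Step 3: $f(0)\ne0$.* Let $y$ lie on a geodesic from $x$ to $m$, and let $\phi(y)$ be the coefficient of $J^{d(x,y)}$ in $(e^{-G})_{yx}$. Extract this power of $J$ from the $(y,x)$ entry of

$$(H/W)\,e^{-G}=e^{-G}(V+Z).$$

On the right, intermediate configurations $y'\neq x$ in the sector of $x$ do not contribute. Indeed, they require at least $d(x,y')+\varphi(y)-\varphi(x)>d(x,y)$ hops. The intermediate configuration $m$ contributes only when $y=m$. We obtain

$$[\mathcal E(y)-\mathcal E(x)]\,\phi(y)+\tfrac12\sum_{u\to y}\phi(u)=\begin{cases}0,&y\ne m,\\ [J^d]Z_{mx},&y=m,\end{cases}$$

where the sum runs over predecessors of $y$ on geodesics, and $[J^d]$ denotes a coefficient. On the shell $\mathcal E(m)=\mathcal E(x)$, where $\delta=O(U)$, this recursion gives

$$[J^d]Z_{mx}=\pm2^{-d}\,\Gamma(x,m).\tag{S12}$$

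Apply Lemma 3 at the central bond. The readjustment removes $v_N$ from both $\Gamma_L$ and $\Gamma_R$, leaving them functions of the free variables $v_1,\dots,v_{N-1},U$. At $U=0$,

$$X_L=-X_R=-\tfrac12\sum_i\eta_iv_i\ne0.$$

Lemma 4, applied to each half, now gives

$$\operatorname{ord}\Gamma(x,m)\le[M(\alpha,\gamma)-1]+[M(\beta,\gamma)-1]+1=M-1.$$

By Lemma 1(b), the left side of Eq. (S12) equals $U^{M-1}\Delta^{1-M}f(0)+O(U^M)$. Therefore $f(0)\neq0$.

*Step 4: the pole.* First omit $m$, and split the sector of $x$ into its even and odd parts. The off-diagonal entries in each are $O(\epsilon^{2R+1})$.

By Lemma 2, the diagonal entry of $x$ differs from each other diagonal entry at some order at most $g$. Terms of such order that touch an active rung cannot reach rung $N$. They are consequently the same as in SM2 and do not depend on $\delta$. Each difference is thus a power $\epsilon^{g'}$, with $g'\le g$, times an invertible element of $\mathcal O[[\epsilon]]$.

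Ordinary perturbation theory divides only by these differences. The two eigenvalues $E^0_\pm$ that continue $x$ therefore lie in $\mathcal O[[\epsilon]]$. Their eigenvectors are $(|x\rangle\pm|\bar x\rangle)/\sqrt2+O(\epsilon)$.

Now restore $m$, at generic $\delta\neq0$. It is even, so $E_-=E_-^0$. By Eq. (S11), its coupling to the even eigenvector is $\sqrt2f(\delta)\epsilon^k+O(\epsilon^{k+1})$. Eliminating $m$ perturbs the even block by $O(\epsilon^{2k})$, which is much smaller than the gap $c\,\epsilon^g$. Hence

$$E_+-E_-=(E_+^0-E_-^0)-\frac{2f(\delta)^2}{\delta}\,\epsilon^{2k}+O(\epsilon^{2k+1}).\tag{S13}$$

The first term has no pole at $\delta=0$, while $f(0)\ne0$. The $\epsilon^{2k}$ coefficient of the splitting is therefore a nonzero rational function of the fields, and it does not vanish at algebraically independent values. With Eq. (S9), this gives $\nu+1\le2k\le D+6(N-1)$, which proves the theorem. ∎

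## SM5. Proof of Theorem 3

The state is regular by case 2, and we return to the operator $Z$ of SM1. Put $r=N-A\ge2$. Then $D=A+2r$ and $M(x,\bar x)=A$.

Eliminate all configurations in the sector other than $x$ and $\bar x$. Up to a factor $1+O(\epsilon)$, half the splitting is a sum over paths from $x$ to $\bar x$. A path with $s$ steps contributes $s$ off-diagonal entries of $Z$, divided by $s-1$ denominators of order exactly $\epsilon$.

Every step spans the $2r$ empty central sites, and each of these sites must take part in a hop. Otherwise its occupation would be conserved, the interactions on its two bonds would reduce to one-site operators, and the commutator would disconnect and vanish.

A step with zero flux through the center therefore uses at least $r$ central bonds twice, which costs $2r$ hops. A step with nonzero flux costs at least $2r+1$ hops there. An $s$-step path thus contains at least $D+2r(s-1)$ hops. By Lemma 1(b) and the triangle inequality, it also contains at least $A-s$ interaction operators. Its order in $\epsilon$ is at least

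$$D+2r(s-1)+(A-s)-(s-1)=D+A-1+(2r-2)(s-1).$$

Since $r\ge2$, only the direct element $Z_{\bar xx}$ contributes at order $D+A-1$. It does so through its $J^DU^{A-1}$ coefficient.

To find this coefficient, fix a small $U\ne0$ and expand in $J$. The only configurations with the diagonal energy of $x$ are $x$ and $\bar x$. Ordinary degenerate perturbation theory gives the half splitting $\pm(J/2)^D\Gamma(x,\bar x)+O(J^{D+1})$. Paths with $s\ge2$ contain more than $D$ hops, so

$$[J^D]Z_{\bar xx}=\pm2^{-D}\,\Gamma(x,\bar x).$$

The transition consists of $(A-1)/2$ dimer hops in each half, together with one particle traveling from $A$ to $\bar A$. Use Lemma 3 to remove the dimers successively from both ends. We now measure the $X_j$ of Theorem 3 in units of $W$, and work to leading order in $U$. The $j$th dimer on each side contributes $\pm U/X_{2j}^2$.

After these readjustments, the traveling particle has energy $X_A$. It has a single geodesic, with amplitude $\prod_{l=A+1}^N(v_l-X_A)^{-2}$. Multiplying the factors and restoring units gives Eq. (8). The total power of $1/W$ is $2(A-1)+2r=L-2$. ∎
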